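# Decidability in Description Logics with Probabilistic Roles and Numerical Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Description logics of subjective probability are known to be decidable if probabilities are attached only to concepts, or if they are also attached to roles but compared only with 0 and 1. In 2010, Lutz and Schröder left open whether their basic logic Prob-ALC, which has neither restriction, is decidable. We show that it is not: satisfiability with respect to TBoxes is $\Sigma^1_1$-complete. The same holds for non-subsumption in the negation-free fragment Prob-EL, with any single threshold strictly between 0 and 1. Using quasimodels with multiplicities, we also show that decidability returns if either restriction is imposed on the TBox alone. Satisfiability of arbitrary concepts is then NExpTime-complete and 2ExpTime-complete, respectively.

## 1. Introduction

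Halpern's first-order logic of subjective probability [10] is interpreted by a distribution over possible worlds that share one domain. It is highly undecidable, even over very small vocabularies [1]. As in first-order modal logic, decidable fragments are obtained by requiring *monodicity*, that is, by letting each probabilistic statement depend on at most one individual [12].

The description logic Prob-ALC of Lutz and Schröder [13] goes one step beyond monodicity. Besides probabilistic concepts such as $P_{\ge 0.9}\mathsf{Infectious}$, it has *probabilistic roles*. For example, $\exists P_{\ge 0.7}\mathsf{hasDisease}.\mathsf{Infectious}$ describes patients who are believed, to degree at least 0.7, to have one particular infectious disease. The following is known about reasoning with TBoxes [13, 8, 9].

- Without probabilistic roles, Prob-ALC is ExpTime-complete. So is its negation-free fragment Prob-EL, as soon as a threshold other than 0 and 1 is available.
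- With probabilistic roles but only the thresholds 0 and 1, Prob-ALC is 2ExpTime-complete and Prob-EL is PSpace-complete.
- With probabilistic roles, the *extensions* of Prob-ALC by linear inequalities or by independence constraints are undecidable.

Decidability of Prob-ALC itself was left open in [13, 9] and, as far as we know, has remained so. *This paper settles the question and determines which combinations of thresholds and probabilistic roles a TBox can contain without loss of decidability.*

Table 1 lists the results. They also hold for the extension by linear inequalities.

| TBox | satisfiability of arbitrary Prob-ALC concepts |
|---|---|
| empty, or without probabilistic roles | NExpTime [Th. 9] |
| thresholds 0 and 1 only | 2ExpTime [Th. 10] |
| unrestricted | $\Sigma^1_1$ [Th. 12] |
| unrestricted, over finitely many worlds | $\Sigma^0_1$ [Th. 14] |

*Table 1: Satisfiability with respect to TBoxes (all bounds are tight).*

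The $\Sigma^1_1$ lower bound needs no negation and only one threshold, strict or not. Hence, for Prob-EL and Prob-ALC alike, a set of probability operators gives a decidable logic exactly when all its thresholds are 0 or 1.

Our method for the upper bounds comes from the work of Artale, Hampson, Kontchakov, Mazzullo and Wolter [3] on monodic modal logics with counting. They replace the sets of types in classical quasimodels [7] by *multisets* and connect neighbouring multisets by *links* that obey linear equations. Witnesses are required only for one *prototype* of each type, and the missing ones are recovered by *swapping* runs, which preserves multiplicities. The swaps go back to Hampson [11].

We use this idea with the two dimensions exchanged. The individuals of a probabilistic interpretation form the Kripke frame, and its possible worlds are the objects being counted. A probability then becomes a normalised multiplicity. Linear programming, as in [6], makes these multiplicities rational, so we can work with blocks of worlds of equal weight and swap them. This yields the upper bounds.

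The lower bound rests on the fact that one probabilistic role, together with two events of probability $1/2$, can halve a weight exactly. Storing a machine register in a probability is an idea from the undecidability proofs in [13, 9]. What is new here is that thresholds alone can do the arithmetic, that they can also guess natural numbers, and that negation can be dispensed with.

## 2. Preliminaries

### 2.1. Syntax and Semantics

An *operator* is an expression $P_{\ge p}$ with $0<p\le 1$ or $P_{>p}$ with $0\le p<1$, where the *threshold* $p$ is rational. (We exclude $P_{\ge 0}$, which would turn any role into the universal one.) An operator is *qualitative* if $p\in\{0,1\}$ and *proper* otherwise. We abbreviate $P_{\ge 1/2}$ to $H$.

Roles and concepts of Prob-ALC are given by
$$\alpha ::= r \mid Pr, \qquad\qquad C ::= \top \mid A \mid \neg C \mid C\sqcap C \mid PC \mid \exists\alpha.C,$$
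where $r$ is a role name, $A$ a concept name and $P$ an operator. Roles of the form $Pr$ are *probabilistic*. We use $\bot$, $\sqcup$, $\to$ and $\forall\alpha.C$ as the usual abbreviations. The language Prob-ALC$^{\rm lin}$ also has *inequalities* $\sum_i a_i\mathsf{P}(C_i)\ge b$ as concepts, with rational $a_i$ and $b$. Numbers are written in binary.

An *interpretation* $\mathcal I$ consists of a non-empty domain $\Delta$, a set $W$ of worlds, a discrete probability distribution $\mu$ on $W$, and extensions $A^w\subseteq\Delta$ and $r^w\subseteq\Delta^2$ for all $w\in W$. As in [13], worlds of weight 0 are allowed. We write $W^+$ for the set of worlds of positive weight. Put
$$\Pr\nolimits_d(C)=\mu\{w\mid d\in C^w\},\qquad \Pr\nolimits_{d,d'}(r)=\mu\{w\mid (d,d')\in r^w\}.$$
The Boolean connectives have their usual meaning, and
$$\begin{aligned}
(P_{\sim p}r)^w&=\{(d,d')\mid \Pr\nolimits_{d,d'}(r)\sim p\},\\
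(P_{\sim p}C)^w&=\{d\mid \Pr\nolimits_d(C)\sim p\},\\
(\exists\alpha.C)^w&=\{d\mid (d,d')\in\alpha^w\text{ for some }d'\in C^w\}.
\end{aligned}$$
An inequality holds of $d$ if $\sum_i a_i\Pr_d(C_i)\ge b$.

Probabilistic roles are *rigid*: their extensions do not depend on $w$. So are Boolean combinations of inequalities and concepts $PC$. For rigid expressions we omit $w$.

**Example 1 (Two fair coins).** The concept $\mathit{fair}(A)=HA\sqcap H\neg A$ says that $A$ has probability exactly $1/2$. Let
$$F=A\sqcap\neg B,\qquad D=(A\sqcap\neg B)\sqcup(\neg A\sqcap B).$$
If $d\in\mathit{fair}(A)\sqcap\mathit{fair}(B)$, then both disjuncts of $D$ have probability $\frac12-\Pr_d(A\sqcap B)$. Hence
$$\Pr\nolimits_d(D)=2\Pr\nolimits_d(F)=1-2\Pr\nolimits_d(A\sqcap B).\tag{1}$$
For a probabilistic role $\alpha$, let $X\leadsto Y$ stand for $(X\to\forall\alpha.Y)\sqcap(\neg X\to\forall\alpha.\neg Y)$. If $d$ satisfies $X\leadsto Y$ in all worlds, then
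$$\Pr\nolimits_{d'}(Y)=\Pr\nolimits_d(X)\quad\text{whenever }(d,d')\in\alpha.\tag{2}$$

### 2.2. Fragments and Decision Problems

Prob-EL is the fragment of Prob-ALC without $\neg$, and so without $\bot$. By Prob-ALC$[P,P']$ and Prob-EL$[P,P']$ we denote the fragments in which only $P$ is applied to concepts and only $P'$ to roles.

A *TBox* $\mathcal T$ is a finite set of inclusions $C\sqsubseteq D$. It is *qualitative* if it contains neither proper operators nor inequalities. A *model* of $\mathcal T$ is an interpretation with $C^w\subseteq D^w$ for all inclusions in $\mathcal T$ and all $w$. We study two problems.

- **Satisfiability:** given $C$ and $\mathcal T$, is $C^w\neq\emptyset$ for some world $w$ of some model of $\mathcal T$?
- **Subsumption:** given $C$, $D$ and $\mathcal T$, is $C\sqcap\neg D$ unsatisfiable with respect to $\mathcal T$? If so, we write $\mathcal T\models C\sqsubseteq D$.

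Satisfiability is the special case of knowledge base consistency [13] in which the ABox is $\{C(a)\}$. Our lower bounds therefore apply to that problem too.

## 3. Reductions between Fragments

We show that, for lower bounds, it is enough to consider Prob-ALC with the operator $H$. Throughout this section, $P$ is a proper operator and $P'$ is any operator.

### 3.1. Changing the Threshold

**Theorem 2.** *Satisfiability in Prob-ALC$[H,P']$ reduces to satisfiability in Prob-ALC$[P,P']$. The same holds over interpretations with finitely many worlds.*

*Proof.* Since $\neg P_{>p}\neg C$ is equivalent to $P_{\ge 1-p}C$, we may assume that $P=P_{\ge p}$. Write $p=a/m$ with $m$ even, so that $0<a<m$. Take fresh concept names $U_1,\dots,U_m$ and put $U_J=\bigsqcup_{j\in J}U_j$. Add inclusions saying that the $U_j$ partition $\top$, and add
$$\top\sqsubseteq P\,U_J\qquad\text{for all }J\text{ with }|J|=a.$$
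At any element, the average probability of these $U_J$ is $a/m$, so each has probability exactly $a/m$. Comparing two sets $J$ that differ in one index shows that every $U_j$ has probability $1/m$.

For $1\le i\le m/2$, fix a set $J_i$ of $a-1$ indices other than $2i-1$ and $2i$, and let
$$\Theta_i(C)=P\big((C\sqcap U_{\{2i-1,2i\}})\sqcup U_{J_i}\big).$$
This concept says that $C\sqcap U_{\{2i-1,2i\}}$ has probability at least $1/m$. Working from the inside out, replace each subconcept $HC$ of the input by $\Theta_1(C)$, and add inclusions that make all the $\Theta_i(C)$ equivalent.

In a model of the resulting TBox, the $m/2$ parts of $C$ at a given element either all have probability at least $1/m$ or all have smaller probability. Thus $\Theta_1(C)$ is equivalent to $HC$.

Conversely, given a model of the original TBox, split each world into $m$ copies of equal weight and make $U_j$ true of all elements in the $j$th copy. Then $\Pr_d(C\sqcap U_{\{2i-1,2i\}})=2\Pr_d(C)/m$ for every original concept $C$. By induction, all the $\Theta_i(C)$ are equivalent to $HC$, and all the new inclusions hold. ∎

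### 3.2. Eliminating Negation

Replacing negated concepts by fresh names and simulating $\bot$ are standard steps for extensions of EL [5, 8]. The difficulty is to make a concept and its intended complement cover *all* worlds of positive weight. A strict operator such as $P_{>p}$ leaves some slack, which we remove by a limit argument along a probabilistic role.

**Theorem 3.** *Satisfiability of concepts of the form $PC$ in Prob-ALC$[P,P']$ reduces to non-subsumption in Prob-EL$[P,P']$.*

*Proof.* We first allow $\bot$ on the right-hand side of inclusions. Let $p=a/k$, in lowest terms, be the threshold of $P$; thus $k\ge2$. Choose $m$ with $am\equiv1\pmod k$ and put $b=(am-1)/k$, so that
$$mp=b+1/k.$$
As $p<1$, we can take $m$ large enough to have $b+2\le m$. Let $O=PA_O$ for a fresh name $A_O$. This rigid concept will mark the elements of the original model.

For a concept name $X$, take a fresh role name $s$ and fresh concept names $Y$, $V$ and $Z_g$, for $g\in\mathbb Z_m$. Put $\beta=P's$. Let $K$ be the conjunction of all $PZ_g$, and let $Z_J$ be the conjunction of the $Z_g$ with $g\in J$. The TBox $\mathcal G(X)$ consists of
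$$\begin{gathered}
O\sqsubseteq\exists\beta.K,\qquad K\sqsubseteq\exists\beta.K,\\
Z_J\sqsubseteq Y\ \ (|J|=b+1),\qquad Z_J\sqsubseteq V\ \ (|J|=b+2),\qquad Z_J\sqsubseteq\bot\ \ (|J|=b+3),\\
Y\sqsubseteq X,\qquad \exists\beta.X\sqsubseteq X,\qquad Y\sqcap\exists\beta.V\sqsubseteq\bot.
\end{gathered}$$

**Claim.** *In every model of $\mathcal G(X)$, we have $\Pr_d(X)\ge 1/k$ for all $d\in O$.*

*Proof.* There is an infinite $\beta$-chain $d,d_1,d_2,\dots$ with $d_n\in K$ for all $n\geq 1$. Let $c_n(w)\le b+2$ be the number of $g$ with $d_n\in Z_g^w$, and put
$$X_d=\{w\mid d\in X^w\},\quad Y_n=\{w\mid c_n(w)\ge b+1\},\quad V_n=\{w\mid c_n(w)=b+2\}.$$
The inclusions give $V_n\subseteq Y_n\subseteq X_d$ and $V_{n+1}\cap Y_n=\emptyset$. Since $d_{n+1}\in K$, the expectation of $c_{n+1}$ is at least $mp$. Therefore
$$b+1/k\ \le\ b+\mu(Y_{n+1})+\mu(V_{n+1})\ \le\ b+\mu(Y_{n+1})+\mu(X_d)-\mu(Y_n).$$
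So $\mu(Y_{n+1})-\mu(Y_n)\ge 1/k-\mu(X_d)$ for all $n\ge1$. As the $\mu(Y_n)$ are bounded, $\mu(X_d)\ge1/k$. ∎

Let $\mathcal T$ and a concept $C_0$ of the form $PC$ be given. Define a translation $\cdot^*$ that fixes $\top$ and concept names, commutes with $\sqcap$ and $P$, and satisfies
$$(\exists\alpha.C)^*=\exists\alpha.(O\sqcap C^*),\qquad(\neg C)^*=N_C,$$
where $N_C$ is fresh. The TBox $\mathcal T^*$ contains $O\sqcap C^*\sqsubseteq D^*$ for each $C\sqsubseteq D$ in $\mathcal T$. For each subconcept $\neg C$ of the input, we also take fresh names $U_i,U'_i$, for $i\in\mathbb Z_k$. We add $\mathcal G(X)$ for each of these $2k$ names $X$ and, for all $i\ne j$,
$$\begin{gathered}
U_i\sqcap U_j\sqsubseteq\bot,\qquad U'_i\sqcap U'_j\sqsubseteq\bot,\\
U_i\sqcap U_i'\sqsubseteq C^*,\qquad U_i\sqcap U'_j\sqsubseteq N_C,\qquad C^*\sqcap N_C\sqsubseteq\bot.
\end{gathered}\tag{3}$$
We show that $C_0$ is satisfiable with respect to $\mathcal T$ iff $O\sqcap C_0^*$ is satisfiable with respect to $\mathcal T^*$.

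($\Leftarrow$) By the Claim and (3), the $U_i$ partition $W^+$ at every $d\in O$, and so do the $U_i'$. Hence $N_C$ is the complement of $C^*$ within $O$ in every world of $W^+$. Restrict the model to the elements of $O$ and the worlds of $W^+$. By induction, a subconcept $C$ holds in the restriction exactly where $C^*$ held before. So the restriction is a model of $\mathcal T$. It satisfies $C_0$ because $O\sqcap C_0^*$ is rigid.

($\Rightarrow$) Take a model of $\mathcal T$ satisfying $C_0$, and replace its worlds by the tuples
$$u=(w,i,j,l)\in W\times\mathbb Z_k\times\mathbb N\times\mathbb Z_m\quad\text{of weight}\quad \mu(w)\cdot\frac1k\cdot\frac{2}{3^{j+1}}\cdot\frac1m .$$
At $u$, the old symbols are interpreted as at $w$. An old element satisfies $A_O$ and, for each subconcept $\neg C$, the name $U_i$. It also satisfies $U_i'$ if it satisfies $C$, and both $U'_{i+1}$ and $N_C$ otherwise. It satisfies no other fresh names.

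Let $X$ be one of the names $U_i,U_i'$ and let $d$ be an old element. The event $X_d$ has probability $1/k$ and depends only on the first two coordinates of $u$. Attach to $d$ a chain of new elements $d_1,d_2,\dots$, connected in every world by the role $s$ of $\mathcal G(X)$. Put
$$c_n(u)=b+[\,u\in X_d\text{ and }j<n\,]+[\,u\in X_d\text{ and }j=n-1\,],$$
where a bracket is 1 if its condition holds and 0 otherwise. At $u$, let $d_n$ satisfy

- $Z_g$ iff $(g-l)\bmod m<c_n(u)$;
- $Y$ iff $c_n(u)\ge b+1$, and $V$ iff $c_n(u)=b+2$;
- $X$ iff $u\in X_d$;

and no other names. Then exactly $c_n(u)$ of the $Z_g$ hold. Since $c_n$ does not depend on $l$,
$$m\cdot\Pr\nolimits_{d_n}(Z_g)=b+\tfrac1k\big(1-3^{-n}+2\cdot3^{-n}\big)>mp.$$
Thus $d_n\in K$. Moreover, $Y$ at $d_n$ requires $j<n$, whereas $V$ at $d_{n+1}$ requires $j=n$. The other inclusions of $\mathcal G(X)$ are immediate.

On old elements, each $C^*$ agrees with $C$, so the rest of $\mathcal T^*$ holds there. A new element satisfies neither $O$ nor any $N_C$, and it satisfies at most one of the names $U_i,U'_i$. So the rest of $\mathcal T^*$ holds there as well.

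It remains to remove $\bot$. Let $\Lambda=PA_\bot$ for a fresh name $A_\bot$. Obtain $\mathcal T^\dagger$ from $\mathcal T^*$ by replacing $\bot$ with $\Lambda$ and adding $\exists r.\Lambda\sqsubseteq\Lambda$ for all role names $r$ in $\mathcal T^*$ and $C_0$. A model of $\mathcal T^*$ with $A_\bot$ empty is a model of $\mathcal T^\dagger$. Conversely, in a model of $\mathcal T^\dagger$, the complement of the rigid concept $\Lambda$ is closed under these roles in all worlds. If it is non-empty, the restriction to it preserves the relevant concepts and is a model of $\mathcal T^*$. Hence $C_0$ is satisfiable with respect to $\mathcal T$ iff $\mathcal T^\dagger\not\models O\sqcap C_0^*\sqsubseteq\Lambda$. ∎

## 4. Weighted Quasimodels for Prob-ALC$^{\rm lin}$

We now adapt the quasistates, links and prototypes of [3]. Fix a concept $C_0$ and a TBox $\mathcal T$ in Prob-ALC$^{\rm lin}$, of total size $n$, and let $R$ be the set of their role names. Write $\mathit{sub}$ for the set of subconcepts and $\mathit{rd}(C)$ for the nesting depth of $\exists$ in $C$. Let $h=\mathit{rd}(C_0)+1$. For each *level* $0\le k\le h$, put
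$$\Gamma_k=\mathit{sub}(\mathcal T)\cup\{C\in\mathit{sub}(C_0)\mid \mathit{rd}(C)<k\},\qquad k'=\max(k-1,0).$$
Each $\Gamma_k$ is closed under subconcepts, and $\exists\alpha.C\in\Gamma_k$ implies $C\in\Gamma_{k'}$. A *$k$-type* is a set $t\subseteq\Gamma_k$ that respects $\top$, $\neg$ and $\sqcap$, and such that $C\in t$ implies $D\in t$ for each $C\sqsubseteq D$ in $\mathcal T$.

A *quasistate of level $k$* is a pair $(S,\nu)$, where $S$ is a set of $k$-types and $\nu$ is a probability distribution on $S$, possibly with zero values. Writing $\nu(C)=\nu\{t\mid C\in t\}$, we require:

**(qs)** a concept $P_{\sim p}C\in\Gamma_k$ belongs to $t\in S$ iff $\nu(C)\sim p$, and an inequality $\sum_i a_i\mathsf P(C_i)\ge b$ in $\Gamma_k$ belongs to $t\in S$ iff $\sum_i a_i\nu(C_i)\ge b$.

Let $(S,\nu)$ and $(S',\nu')$ have levels $k$ and $k'$. Consider a set $L\subseteq S\times2^R\times S'$ with a probability distribution $\lambda$, and let $\lambda(r)$ be the total weight of the triples whose middle component contains $r$. We call $(t,\rho,t')\in L$ an *$\alpha$-triple* if $\alpha$ is a role name in $\rho$, or if $\alpha=P_{\sim p}r$ and $\lambda(r)\sim p$. The pair $(L,\lambda)$ is a *link* from $(S,\nu)$ to $(S',\nu')$ if

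**(tot)** every $t\in S$ is the first component of some triple in $L$;

**(coh)** for every $\exists\alpha.C\in\Gamma_k$ and every $\alpha$-triple $(t,\rho,t')$ with $C\in t'$, we have $\exists\alpha.C\in t$;

**(supp)** the first and third marginals of $\lambda$ have the same supports as $\nu$ and $\nu'$, respectively.

The link is *exact* if these marginals are equal to $\nu$ and $\nu'$. A *prototype* for $t\in S$ and $\exists\alpha.C\in t$ is an $\alpha$-triple $x=(t,\rho,t')$ with $C\in t'$ such that $\nu(t)>0$ implies $\lambda(x)>0$.

A *weighted quasimodel* is a finite directed multigraph with a quasistate $(S_v,\nu_v)$ at each node $v$ and a link $(L_e,\lambda_e)$ along each edge $e$. Some nodes may be designated as *flat*. We require:

**(flat)** flat nodes have level 0 and only flat successors, and there are no flat nodes unless $\mathcal T$ is qualitative;

**(card)** every link leaving a non-flat node is exact;

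**(sat)** for every node $v$, every $t\in S_v$ and every $\exists\alpha.C\in t$, some link leaving $v$ contains a prototype for $t$ and $\exists\alpha.C$.

The quasimodel *satisfies* $C_0$ if $C_0$ belongs to a type at some node of level $h$. Flat nodes correspond to the quasistates of [3] in which all non-zero multiplicities are infinite.

**Example 4.** In the notation of Example 1, let $\mathcal T$ consist of
$$\top\sqsubseteq\mathit{fair}(A)\sqcap\mathit{fair}(B)\sqcap\neg H(A\sqcap B)\sqcap\exists\alpha.\top\sqcap(F\leadsto D).$$
By (sat), every node has an outgoing link consisting of $\alpha$-triples. By (coh), these triples satisfy $F\in t$ iff $D\in t'$. Then (card) and (qs) give $\nu'(D)=\nu(F)=\nu(D)/2>0$. So the weight of $D$ is halved along an infinite path, and no finite quasimodel exists. Section 6 uses such paths to represent computations.

The *skeleton* of a quasimodel is obtained by forgetting the weights, but remembering their supports and the truth value of $\lambda_e(r)\sim p$ for each edge $e$ and each role $P_{\sim p}r$ in the input.

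**Lemma 5.** *Whether a candidate skeleton is the skeleton of a weighted quasimodel can be decided in time polynomial in its size and $n$. If it is, the weights can be chosen rational.*

*Proof.* Conditions (tot), (coh), (supp), (flat) and (sat) depend only on the skeleton. The remaining requirements are (qs), (card), the recorded supports and truth values, and that each distribution sums to 1. They form a system of linear equations and strict and non-strict inequalities with rational coefficients. Solvability of such a system is decidable in polynomial time, and a solvable system has a rational solution. ∎

Fix a weighted quasimodel whose weights are rational with common denominator $N$. Thus $N\nu_v$ and $N\lambda_e$ are multisets of size $N$. Put
$$W=(\{1,\dots,N\}\times\mathbb N)\cup\{z\},\qquad\mu(i,j)=2^{-j-1}/N,\qquad\mu(z)=0.$$
The sets $\{i\}\times\mathbb N$ are called *blocks*, and each has weight $1/N$.

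Let $\xi$ be a distribution on a finite set $X$. A map $f\colon W\to X$ is an *arrangement* of $(X,\xi)$ if $f(W^+)$ is the support of $\xi$ and each value in the support is taken infinitely often. It is *exact* if it is constant on blocks and takes each value $x$ on $N\xi(x)$ blocks. The value $f(z)\in X$ is arbitrary.

A *$v$-arrangement* is an arrangement of $(S_v,\nu_v)$, required to be exact if $v$ is not flat. For an edge $e$ from $v$ to $v'$, an *$e$-arrangement* is an arrangement of $(L_e,\lambda_e)$, again required to be exact if $v$ is not flat. By (card), (supp) and (flat), the third component of an $e$-arrangement is a $v'$-arrangement.

The next lemma is the swapping step. It moves a prototype to whichever world needs it.

**Lemma 6.** *Let $f$ be a $v$-arrangement, $e$ an edge leaving $v$, and $w\in W$. Let $x\in L_e$ have first component $f(w)$, and suppose that $w=z$ or $\lambda_e(x)>0$. Then there is an $e$-arrangement $\Phi$ with first component $f$ and $\Phi(w)=x$.*

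*Proof.* Suppose $v$ is not flat. For each $t$, distribute the $N\nu_v(t)$ blocks on which $f$ equals $t$ among the triples $y$ with first component $t$, giving $N\lambda_e(y)$ blocks to $y$. This is possible by (card). If $w\ne z$, some block has received $x$, and $f$ has the same value on that block as on the block of $w$. Swap the triples of these two blocks. Neither the first component nor any multiplicity changes.

Suppose $v$ is flat. For each $t$ with $\nu_v(t)>0$, split $f^{-1}(t)\cap W^+$ into infinite parts, one for each triple of positive weight with first component $t$. By (supp), there is such a triple for each of these $t$, and every triple of positive weight gets a part. If $w\neq z$, swap the triple at $w$ with that at a world which has received $x$.

In both cases, let $\Phi(z)=x$ if $w=z$. Otherwise use (tot) to choose $\Phi(z)$ with first component $f(z)$. ∎

**Lemma 7.** *If some weighted quasimodel satisfies $C_0$, then $C_0$ is satisfiable with respect to $\mathcal T$. If the quasimodel has no flat nodes, the model can be chosen with finitely many worlds and elements.*

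*Proof.* By Lemma 5, we may assume the weights are rational, and we take $W$ and $\mu$ as above. The domain $\Delta$ consists of all pairs $(v,f)$ with $f$ a $v$-arrangement and all pairs $(e,\Phi)$ with $\Phi$ an $e$-arrangement. Each $d\in\Delta$ determines a node $v_d$ and a $v_d$-arrangement $f_d$. For $(v,f)$ these are $v$ and $f$. For $(e,\Phi)$ they are the target of $e$ and the third component of $\Phi$.

Call $d'=(e,\Phi)$ a *child* of $d$ if $e$ leaves $v_d$ and the first component of $\Phi$ is $f_d$. Put $(d,d')\in r^w$ iff $d'$ is such a child and $r$ belongs to the middle component of $\Phi(w)$. Put $d\in A^w$ iff $A\in f_d(w)$. We prove by induction on $C$ that, whenever $v_d$ has level $k$ and $C\in\Gamma_k$,
$$d\in C^w\quad\text{iff}\quad C\in f_d(w).\tag{4}$$
Concept names and Boolean connectives are immediate.

Consider a concept $PC$ or an inequality. If $v_d$ is not flat, then $f_d$ is exact, and the induction hypothesis gives $\Pr_d(C')=\nu_{v_d}(C')$ for each argument $C'$. If $v_d$ is flat, then the concept is $P_{>0}C$ or $P_{\ge1}C$, and $\Pr_d(C)$ is 0 (respectively, 1) iff $\nu_{v_d}(C)$ is. In either case, (4) follows from (qs).

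Consider $\exists\alpha.C$. The same case distinction shows that, for a child $d'=(e,\Phi)$ of $d$,
$$(d,d')\in\alpha^w\quad\text{iff}\quad\Phi(w)\text{ is an }\alpha\text{-triple of }(L_e,\lambda_e).\tag{5}$$
No other element is an $\alpha$-successor of $d$, since probability 0 meets no operator's condition. So, if $d\in(\exists\alpha.C)^w$, then (5), the induction hypothesis and (coh) give $\exists\alpha.C\in f_d(w)$.

Conversely, let $\exists\alpha.C\in t=f_d(w)$. By (sat), there is a prototype $x$ on some edge $e$ leaving $v_d$. If $w\neq z$, then $\nu_{v_d}(t)>0$, and so $\lambda_e(x)>0$. Lemma 6 provides a child $d'=(e,\Phi)$ with $\Phi(w)=x$. By (5) and the induction hypothesis, $(d,d')\in\alpha^w$ and $d'\in C^w$.

By (4) and the definition of types, we have a model of $\mathcal T$. If $C_0\in t\in S_v$, then any $(v,f)$ with $f(z)=t$ satisfies $C_0$ at $z$. Without flat nodes, all arrangements used are exact. Then $\Delta$ is finite, and each block can be merged into one world. ∎

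For the opposite direction, let $\mathcal I$ be a model of $\mathcal T$ and put $t_k(d,w)=\{C\in\Gamma_k\mid d\in C^w\}$. Let $q_k(d)$ consist of the range of the map $w\mapsto t_k(d,w)$ and the distribution that $\mu$ induces on it. Define $l_k(d,d')$ in the same way from
$$w\mapsto\big(t_k(d,w),\ \{r\in R\mid(d,d')\in r^w\},\ t_{k'}(d',w)\big).$$

**Lemma 8.** *Each $q_k(d)$ is a quasistate, and $l_k(d,d')$ is an exact link from $q_k(d)$ to $q_{k'}(d')$. For every type $t$ of $q_k(d)$ and every $\exists\alpha.C\in t$, some $l_k(d,d')$ contains a prototype for $t$ and $\exists\alpha.C$.*

*Proof.* The first statement follows directly from the semantics. For the second, choose $w$ with $t_k(d,w)=t$. As $\mu$ is discrete, we can take $w\in W^+$ if $t$ has positive weight. Choose $d'\in C^w$ with $(d,d')\in\alpha^w$. The triple of $l_k(d,d')$ given by $w$ is a prototype. ∎

## 5. Decidability for Restricted TBoxes

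An *initial tree* is defined like a weighted quasimodel without flat nodes, with two changes. Its graph is a tree of outdegree at most $n2^n$ whose root has level $h$ and a type containing $C_0$. Its nodes of level 0 are leaves and are exempt from (sat).

The skeleton of an initial tree has size $2^{O(n^2)}$, and Lemma 5 applies to it with the same proof. By Lemma 8, every model of $\mathcal T$ satisfying $C_0$ yields an initial tree whose quasistates have the form $q_k(d)$. It remains to provide witnesses at level 0, where only the TBox matters.

### 5.1. TBoxes without Probabilistic Roles

**Theorem 9.** *Satisfiability of Prob-ALC$^{\rm lin}$ concepts with respect to TBoxes without probabilistic roles is NExpTime-complete, and every satisfiable input has a finite model. Hardness holds for Prob-ALC with the empty TBox.*

*Proof.* Let $\mathcal I$ be a model of $\mathcal T$ satisfying $C_0$, and take an initial tree from it. For each 0-type $t'$ realised in $\mathcal I$, add a node $v_{t'}$ with quasistate $q_0(d)$, for some $d$ realising $t'$. If possible, choose $d$ that realises $t'$ in a world of positive weight.

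Let $v$ be any node of level 0, old or new. Let $t\in S_v$, and consider an existential concept in $t$. By the assumption on $\mathcal T$, it has the form $\exists r.C$ with $r$ a role name. Lemma 8 gives a prototype $(t,\rho,t')$ in a link taken from $\mathcal I$. Put $v'=v_{t'}$. By the choice of this node, $\nu_v(t)>0$ implies $\nu_{v'}(t')>0$.

Add an edge from $v$ to $v'$ whose link has one triple for each $(s,s')\in S_v\times S_{v'}$, of weight $\nu_v(s)\nu_{v'}(s')$. Its middle component is $\{r\}$ if $(s,s')=(t,t')$, and $\emptyset$ otherwise. The marginals are exact, and $(t,\{r\},t')$ is a prototype. Since $\Gamma_0$ has no probabilistic roles, (coh) concerns only this triple, and it is inherited from $(t,\rho,t')$.

We obtain a weighted quasimodel without flat nodes whose skeleton has size $2^{O(n^2)}$. The algorithm guesses such a skeleton and applies Lemma 5. Its soundness and the finite model property follow from Lemma 7.

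For hardness, we use the fact that satisfiability in the product modal logic $\mathbf K\times\mathbf{S5}$ is NExpTime-hard [14]. Translate a formula $\varphi$ into a concept $\varphi^\circ$ by replacing the $\mathbf K$-diamond with $\exists P_{>0}r$ and the $\mathbf{S5}$-diamond with $P_{>0}$. A model of $P_{>0}\varphi^\circ$ gives a product model of $\varphi$ on $\Delta\times W^+$. Conversely, a satisfiable $\varphi$ has a countable product model whose $\mathbf{S5}$-relation is universal. Giving all points of that component positive weights yields a model of $P_{>0}\varphi^\circ$. ∎

The upper bound depends only on the distinct subconcepts of $C_0$. It therefore also holds if $C_0$ is presented by acyclic definitions of names not occurring in $\mathcal T$.

### 5.2. Qualitative TBoxes

For qualitative TBoxes, level 0 can be handled by an elimination procedure of the kind used in [4, 13].

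**Theorem 10.** *Satisfiability of Prob-ALC$^{\rm lin}$ concepts with respect to qualitative TBoxes is 2ExpTime-complete.*

*Proof.* The problem is 2ExpTime-hard already when the concept is qualitative too [13, 9]; see also [4].

For the upper bound, define the *shape* of a quasistate or link to be its underlying set together with its support. As $\mathcal T$ is qualitative, at level 0 conditions (qs), (tot), (coh), (supp) and the notion of prototype depend only on shapes. There are $2^{2^{O(n)}}$ shapes.

Start with all shapes of quasistates of level 0. Repeatedly delete a shape if, for one of its types $t$ and some $\exists\alpha.C\in t$, no link to a remaining shape contains a prototype. This takes doubly exponential time. Let $G$ be the set of surviving shapes. Accept iff there is an initial tree all of whose nodes of level 0 have shapes in $G$. By enumerating skeletons and using Lemma 5, this too can be checked in doubly exponential time.

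If $C_0$ is satisfied in a model of $\mathcal T$, then, by Lemma 8, the shape of a quasistate $q_0(d)$ is never deleted. So the algorithm accepts.

Conversely, suppose it accepts. Add to the initial tree one node for each shape in $G$. Give every node of level 0 the links that witness the survival of its shape, using uniform distributions on the supports of all new nodes and links. Declare the nodes of level 0 flat. The result is a weighted quasimodel satisfying $C_0$, and Lemma 7 applies. ∎

## 6. Undecidability for General TBoxes

### 6.1. Arbitrary Interpretations

We use counter machines with random assignment; cf. [2]. A *machine* $M$ has finitely many states, including an initial state $q_0$, and finitely many counters with values in $\mathbb N$. Each state carries one of the following instructions:

- $\mathsf{inc}(i,q')$: increment counter $i$ and go to $q'$;
- $\mathsf{test}(i,q',q'')$: if counter $i$ is 0, go to $q'$; otherwise decrement it and go to $q''$;
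- $\mathsf{guess}(i,q')$: give counter $i$ an arbitrary value and go to $q'$;
- $\mathsf{halt}$.

We say that $M$ *diverges* if it has an infinite computation starting in $q_0$, with some initial counter values.

Divergence is $\Sigma^1_1$-hard. Indeed, it is $\Sigma^1_1$-complete to decide whether a primitive recursive subtree of $\mathbb N^{<\omega}$ has an infinite branch [15, Chapter 16]. Given such a tree, a machine can clear its counters, start from the empty sequence, repeatedly append a guessed number, and halt when the sequence leaves the tree.

Fix any operator $P'$ and put $\alpha=P'r$. For each counter $i$, take concept names $A_i,B_i$ and define $D_i,F_i$ from them as in Example 1. Regard the states as concept names. Let $\mathit{keep}_i$ be the conjunction of $D_j\leadsto D_j$ over all counters $j\neq i$. The TBox $\mathcal T_M$ contains
$$\top\sqsubseteq\mathit{fair}(A_i)\sqcap\mathit{fair}(B_i)\sqcap\neg H(A_i\sqcap B_i)\tag{6}$$
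for every counter $i$. For every state $q$, it contains the inclusions for its instruction:
$$\begin{array}{lrl}
\mathsf{inc}(i,q'): & Hq&\sqsubseteq\ \exists\alpha.Hq'\sqcap(F_i\leadsto D_i)\sqcap\mathit{keep}_i,\\[2pt]
\mathsf{test}(i,q',q''): & Hq\sqcap\neg H\neg D_i&\sqsubseteq\ \exists\alpha.Hq'\sqcap(D_i\leadsto D_i)\sqcap\mathit{keep}_i,\\
 & Hq\sqcap H\neg D_i&\sqsubseteq\ \exists\alpha.Hq''\sqcap(D_i\leadsto F_i)\sqcap\mathit{keep}_i,\\[2pt]
\mathsf{guess}(i,q'): & Hq&\sqsubseteq\ \exists\alpha.Hq'\sqcap\mathit{keep}_i,\\[2pt]
\mathsf{halt}: & Hq&\sqsubseteq\ \bot.
\end{array}$$

**Lemma 11.** *$Hq_0$ is satisfiable with respect to $\mathcal T_M$ iff $M$ diverges. It is satisfiable in a model of $\mathcal T_M$ with finitely many worlds iff $M$ has an infinite computation from $q_0$ with bounded counter values.*

*Proof.* ($\Rightarrow$) Take a model of $\mathcal T_M$. By (6) and (1), $\Pr_d(D_i)>0$ for every element $d$. So there is a unique $\mathit{val}_i(d)\in\mathbb N$ with
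$$2^{-\mathit{val}_i(d)-1}<\Pr\nolimits_d(D_i)\le2^{-\mathit{val}_i(d)}.$$
Observe that $d\in H\neg D_i$ iff $\mathit{val}_i(d)>0$. Let $(d,d')\in\alpha$. By (1) and (2), if $d$ satisfies, in all worlds,

- $D_i\leadsto D_i$, then $\Pr_{d'}(D_i)=\Pr_d(D_i)$, and so $\mathit{val}_i(d')=\mathit{val}_i(d)$;
- $F_i\leadsto D_i$, then $\Pr_{d'}(D_i)=\frac12\Pr_d(D_i)$, and so $\mathit{val}_i(d')=\mathit{val}_i(d)+1$;
- $D_i\leadsto F_i$, then $\Pr_{d'}(D_i)=2\Pr_d(D_i)$, and so $\mathit{val}_i(d')=\mathit{val}_i(d)-1$.

Suppose $d\in Hq$. Then $q$ is not a halting state, and $d$ satisfies the left-hand side of exactly one inclusion for $q$. That side is rigid, so the right-hand side holds of $d$ in all worlds. It provides an $\alpha$-successor $d'\in H\hat q$, where $\hat q$ is the next state named in the inclusion. By the three observations, $M$ can move from $(q,\mathit{val}(d))$ to $(\hat q,\mathit{val}(d'))$. Starting from an element of $Hq_0$, we thus obtain an infinite computation.

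If $W$ is finite, then every $\Pr_d(D_i)$ is at least the least positive weight of a world. Hence the counter values are bounded.

($\Leftarrow$) Let $W=\mathbb N\times\{0,1\}$ and $\mu(k,b)=2^{-k-2}$. For $c\in\mathbb N$, put
$$\begin{aligned}
\mathbf A_c&=\{(k,0)\mid k<c\}\cup\{(k,b)\in W\mid k>c\},\\
\mathbf B_c&=\{(k,0)\mid k<c\}\cup\{(k,b)\in W\mid k=c\}.
\end{aligned}$$
Their intersection has weight $(1-2^{-c})/2<1/2$, and each of the two differences has weight $2^{-c-1}$. So both sets have weight $1/2$. Their symmetric difference has weight $2^{-c}$, and
$$\mathbf A_c\setminus\mathbf B_c=\mathbf A_{c+1}\mathbin{\triangle}\mathbf B_{c+1}.\tag{7}$$

Given an infinite computation from $q_0$, let $\Delta=\mathbb N$ and $r^w=\{(s,s+1)\mid s\in\mathbb N\}$ for all $w$. Then $\alpha$ is the successor relation, whichever operator $P'$ is. Put $s\in q^w$ iff $q$ is the state at step $s$. If counter $i$ has value $c$ at step $s$, put $s\in A_i^w$ iff $w\in\mathbf A_c$, and $s\in B_i^w$ iff $w\in\mathbf B_c$.

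Then (6) holds, and $s\in H\neg D_i$ iff $c>0$. An unchanged counter satisfies $D_i\leadsto D_i$. By (7), an incremented counter satisfies $F_i\leadsto D_i$, and a decremented one satisfies $D_i\leadsto F_i$. So we have a model of $\mathcal T_M$ with $0\in Hq_0$.

If no counter exceeds $c_{\max}$, then all worlds $(k,b)$ with $k>c_{\max}$ carry the same extensions and can be merged into one. ∎

**Theorem 12.** *Let $P$ be a proper operator and $P'$ any operator. Then satisfiability in Prob-ALC$[P,P']$, Prob-ALC and Prob-ALC$^{\rm lin}$ is $\Sigma^1_1$-complete, and subsumption in Prob-EL$[P,P']$ and Prob-EL is $\Pi^1_1$-complete.*

*Proof.* Hardness for Prob-ALC$[P,P']$ follows from Lemma 11 and Theorem 2. The concept $C$ into which Theorem 2 turns $Hq_0$ is rigid, and hence equivalent to $PC$. So Theorem 3 gives hardness for Prob-EL$[P,P']$.

For membership, suppose $d_0\in C_0^{w_0}$ in a model of $\mathcal T$. Keep only the countably many worlds in $W^+\cup\{w_0\}$. Close $\{d_0\}$ under a choice of witnesses for all existential subconcepts in all these worlds. The restriction to the resulting countable domain preserves all subconcepts of the input.

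A countable interpretation can be coded by a subset of $\mathbb N$, together with the extensions of these subconcepts and rational approximations to the weights. The statement that such a code describes a model of $\mathcal T$ satisfying $C_0$ is arithmetical. So satisfiability is in $\Sigma^1_1$. ∎

In particular, no sound and complete proof system for Prob-EL has a recursively enumerable set of theorems. Theorem 10, together with Theorem 12 for $P'=P$, gives the following dichotomy.

**Corollary 13.** *Let $\mathcal O$ be a set of operators, each of which may be applied to both concepts and roles. In Prob-EL and in Prob-ALC restricted to $\mathcal O$, subsumption is decidable iff all operators in $\mathcal O$ are qualitative.*

### 6.2. Finitely Many Worlds

**Theorem 14.** *Let $P$ be a proper operator and $P'$ any operator. Over interpretations with finitely many worlds, satisfiability in Prob-ALC$[P,P']$, Prob-ALC and Prob-ALC$^{\rm lin}$ is $\Sigma^0_1$-complete.*

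*Proof.* A model with finitely many worlds has only finitely many quasistates $q_k(d)$. Taking these as nodes, with the links provided by Lemma 8, gives a weighted quasimodel without flat nodes. Lemma 7 gives the converse. By Lemma 5, the existence of such a quasimodel is semidecidable.

For hardness, let $M_0$ be a machine without $\mathsf{guess}$. Let $M$ clear all counters and then simulate $M_0$, incrementing an extra counter at each simulated step. If $M_0$ halts, $M$ enters a loop in which all counters remain bounded. Then $M$ has a bounded infinite computation iff $M_0$ halts when started with zero counters. Now apply Lemma 11 and Theorem 2. ∎

## 7. Discussion

Numerical thresholds and probabilistic roles can be combined freely in the concept being tested, and either can be used in the TBox. Using both in the TBox leads to high undecidability, even without negation. Weighted quasimodels account for this difference. Under either restriction, exact weights have to be passed along only boundedly many links, whereas a general TBox can pass them along infinite paths. This parallels the contrast in [3] between decidable validity and undecidable global consequence.

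Undecidability is not caused by the discreteness of $\mu$. The first half of the proof of Lemma 11 uses only finite additivity, and the second half constructs a discrete model. So the lower bound for Prob-ALC also holds over arbitrary probability measures.

Our upper bounds concern concept satisfiability, and we have not treated probabilistic ABoxes. Two further extensions appear to need new ideas. Polynomial inequalities can force irrational weights, so that blocks of equal weight are no longer available. Number restrictions limit the supply of children on which Lemma 7 relies.
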